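# Long-time $n$-body dynamics of stabilized Townes solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ interacting Townes solitons in the two-dimensional vector Schrödinger equation whose nonlinearity is modulated with a short period $2\pi\varepsilon$. The mean couplings between different solitons are of order $\varepsilon^2$, which is the depth of the well that stabilizes each of them. We prove that an effective-particle description is accurate to every order in $\varepsilon$, for times longer than any power of $1/\varepsilon$, as long as the widths and velocities stay in a compact range. At leading order it is an explicit Hamiltonian system for the centres and widths. The forces are central if only the self-interactions are strongly modulated, while modulated cross-interactions can produce three-body forces. As consequences we obtain long-lived planetary orbits and rotating clusters of any number of solitons.

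**A two-dimensional beam or condensate with attractive cubic nonlinearity has no stable soliton, but a rapid modulation of the nonlinearity can hold it together. Trial-function calculations suggest that several such wavepackets move like planets. Radiation, which these calculations omit, could destroy that picture over many revolutions. We identify a regime in which it provably does not, and we determine the forces.**

## I. Introduction

The Townes soliton separates collapse from spreading in the planar cubic nonlinear Schrödinger equation (NLS). Its stabilization by a periodic nonlinearity was proposed in optics [2,3] and for condensates [4,5], and extended to several components in [6].

Montesinos, Rodas-Verde, Pérez-García and Michinel [1] studied the interaction of these solitons. From a Gaussian ansatz with frozen widths they obtained a central force and predicted stable circular orbits. Their simulations showed infall, escape and splitting instead, and they concluded that effective-particle models have a very limited scope.

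Later work on the modulated equation is largely formal or numerical, and shows that stabilized solitons slowly radiate [7]. Absence of collapse is known for smooth solutions of an averaged equation [8]. Convergence to the unmodulated NLS is known before the blow-up time of the latter [10]. Abdullaev, Yuldashev and Ögren [9] recently studied concentric vector solitons by averaging and simulation, and they list the rigorous description of the time-dependent system as open. Orbiting solitons in saturable media were studied by variational and numerical methods in [11].

Rigorous particle laws for NLS solitons typically hold for the natural time scale of the motion, up to a logarithm [12–14]. The closest long-time result is due to Bambusi and Maspero [15]. They show that the mechanical energy of one stable soliton in a weak static potential in $\mathbb R^3$ is almost conserved for all polynomial times. They assume that the linearization has no nonzero eigenvalues and no threshold resonances.

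Here we prove an $n$-body law for the time-dependent equation itself, to all orders and for all polynomial times. The solitons may overlap, each is unstable without the modulation, and no spectral hypothesis is made. Our neighbourhood of admissible data is, however, much smaller than that of [15].

Several ideas are borrowed. The order-by-order construction of profiles follows [16,17]. The use of an adiabatic invariant to stabilize a slow manifold is discussed, in finite dimensions, in [18]. We also adapt Nenciu's superadiabatic projections [19] and local smoothing estimates [20].

## II. The vector NLS with modulated couplings

We consider, for $x\in\mathbb R^2$ and $j=1,\dots,n$,

$$
i\partial_tu_j+\Delta u_j+\sum_k g_{jk}(t/\varepsilon)|u_k|^2u_j=0,\qquad g_{jk}(\theta)=\delta_{jk}+f_{jk}(\theta)+\varepsilon^2b_{jk}(\theta).\tag{1}
$$

The matrices $f$ and $b$ are real, symmetric, bounded, measurable and $2\pi$-periodic. A bar denotes the mean over $\theta$, and a star denotes complex conjugation. We assume $\bar f_{jk}=0$ and $b_{jj}=0$, and let $G_{jk}$ be the zero-mean primitive of $f_{jk}$. The amplitude of $f$ is arbitrary, so the nonlinearity may change sign.

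The model of [1] has coefficients $(g_0+g_1\cos\Omega t)a_{jk}$ with $g_0<0$. If $a_{jj}=1$ and $a_{jk}=\varepsilon^2\bar b_{jk}$ for $j\ne k$, a rescaling turns it into (1), with $\varepsilon=1/(2\Omega)$ and $f_{jk}=(g_1/g_0)\cos\theta\,\delta_{jk}$. Equation (1) also allows cross-interactions modulated at order one.

With the real product $\langle u,v\rangle=\operatorname{Re}\int u\cdot v^*$, Eq. (1) reads $\partial_tu=-i\nabla H(t/\varepsilon,u)$, where

$$
H(\theta,u)=\frac12\sum_j\|\nabla u_j\|_2^2-\frac14\sum_{j,k}g_{jk}(\theta)\int|u_j|^2|u_k|^2 .
$$

Let $Q$ be the Townes soliton, the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. Put $M=\int Q^2$ and $I=\int|x|^2Q^2$. Recall that $\int|\nabla Q|^2=M$ and $\int Q^4=2M$.

## III. Effective-particle model

### A. Motivation and parameters

The modulation creates a well of depth $O(\varepsilon^2)$ for the width of a soliton. The scaling in (1) makes the mutual interaction equally strong. Widths and centres then both evolve in the slow time $\tau=\varepsilon t$.

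Soliton $j$ has width $\lambda_j>0$, centre $y_j$, slow velocities $\beta_j\in\mathbb R$ and $\eta_j\in\mathbb R^2$, excess mass $\varepsilon^2m_j$, and phase $\gamma_j$. We write $z=(\lambda,y,\beta,\eta,m)$ and

$$
Q_j=\frac1{\lambda_j}Q\Big(\frac{x-y_j}{\lambda_j}\Big),\qquad
\varphi_j=\frac{\eta_j\cdot(x-y_j)}2+\frac{\beta_j|x-y_j|^2}{4\lambda_j},\qquad
\psi_j=\varphi_j+\sum_kG_{jk}(\theta)Q_k^2 .
$$

For $A>1$, let $Z_A$ be the set where $A^{-1}\le\lambda_j\le A$ and $|\beta_j|,|\eta_j|,|m_j|\le A$. The centres are unrestricted.

### B. Equations for the parameters

Define

$$
U=2\sum_j\overline{\int Q_j^2\Big|\nabla\sum_kG_{jk}Q_k^2\Big|^2}-\sum_j\frac{2m_j}{\lambda_j^2}-2\sum_{j<k}\bar b_{jk}\int Q_j^2Q_k^2 .\tag{2}
$$

The limiting $n$-body system $dz/d\tau=F_0(z)$ is

$$
\lambda_j'=\beta_j,\quad y_j'=\eta_j,\quad I\beta_j'=-\partial_{\lambda_j}U,\quad M\eta_j'=-\nabla_{y_j}U,\quad m_j'=0 .\tag{3}
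$$

It conserves the $m_j$ and

$$
\Pi=\sum_j\eta_j,\qquad E=\sum_j\Big(\frac M2|\eta_j|^2+\frac I2\beta_j^2\Big)+U,\qquad S=\sum_j(y_j-y_c)\wedge\eta_j,
$$

where $y_c=n^{-1}\sum_j y_j$.

### C. Validity under fast modulation

**Theorem 1.** *Fix $n,f,b$ and $A$. For small $\varepsilon$ there are a $\theta$-periodic trial function $V(\theta,z)$, a vector field $F(z)$ and frequencies $\mu_j(z)$, all depending on $\varepsilon$, such that, uniformly on $Z_A$,*

$$
V_j=(1+i\varepsilon\psi_j)Q_j+O(\varepsilon^2),\quad \overline{\|V_j\|_2^2}=M+\varepsilon^2m_j+O(\varepsilon^3),\quad F=F_0+O(\varepsilon),\quad\mu_j=\lambda_j^{-2}+O(\varepsilon^2).\tag{4}
$$

*For every integer $N\ge1$ there are $s,C,\varepsilon_0$ with the following property. Let $\varepsilon<\varepsilon_0$, let $z_0$ be interior to $Z_A$, and suppose*

$$
\|u(0)-V(0,z_0)\|_{H^s}\le\varepsilon^{4N+8}.\tag{5}
$$

*Then the solution of (1) exists on $[0,T]$, and there are Lipschitz functions $z(t),\gamma(t)$ with $z(0)=z_0$ that satisfy (a) and (b) below. Here $T$ is the smaller of $\varepsilon^{-N}$ and the first time at which $z(t)$ reaches $\partial Z_A$.*

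*(a) For almost every $t\in[0,T]$,*

$$
\sum_j\|u_j(t)-e^{i\gamma_j}V_j(t/\varepsilon,z)\|_{H^s}+|\dot z-\varepsilon F(z)|+|\dot\gamma-\mu(z)|\le\varepsilon^{2N}.
$$

*(b) The quantities $m_j,\Pi,E$ stay within $C\varepsilon$ of their initial values. So does $S$, as long as all $|y_j-y_k|\le A$.*

*The same holds if $u_j$ takes values in $\mathbb C^{d_j}$ and $V_j$ is replaced by $p_jV_j$, with constant unit vectors $p_j$.*

In the last version each body is itself a stabilized vector soliton in the sense of [6], with equal couplings among its own components.

Neither $V$ nor $F$ depends on $N$, and $F$ is Hamiltonian to all orders, by Eq. (12) below. Gronwall's lemma shows that $z(\tau/\varepsilon)$ differs from the solution of (3) by at most $C\varepsilon e^{C\tau}$ while both remain in $Z_A$. The theorem continues to apply long after this comparison has become useless. In particular, no soliton splits.

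## IV. Forces, orbits and clusters

Except in Secs. IV B and IV E we take $f_{jk}=f\delta_{jk}$ with $f\ne0$, as in [1], and write $G$ for $G_{jj}$.

### A. The central force

In this case (2) becomes

$$
U=\sum_j\Big(\frac{2\kappa}{\lambda_j^6}-\frac{2m_j}{\lambda_j^2}\Big)-2\sum_{j<k}\bar b_{jk}W(\lambda_j,\lambda_k,|y_j-y_k|),\tag{6}
$$

where $\kappa=\overline{G^2}\int Q^2|\nabla Q^2|^2>0$ and $W=\int Q_j^2Q_k^2$. As a convolution of radially decreasing functions, $W$ decreases with the distance $r$. The force is therefore central, and attractive for $\bar b_{jk}>0$.

It differs from the force of [1] in two ways. First, the widths respond on the same time scale as the centres, so in general they cannot be frozen. Second, the tail is not Gaussian. If $Q(r)\sim c_0r^{-1/2}e^{-r}$, then

$$
W(1,1,r)\sim\pi^{3/2}c_0^4\,r^{-1/2}e^{-2r}.
$$

To see this, put $k(r)=re^{2r}Q(r)^2$, which is bounded and tends to $c_0^2$. Elliptic coordinates give $W=\int_0^\infty\!\int_0^{2\pi}k(r_+)k(r_-)e^{-2r\cosh\xi}\,d\vartheta\,d\xi$, with $r_\pm=\frac r2(\cosh\xi\pm\cos\vartheta)$. Now rescale $\xi$ by $r^{-1/2}$ and use dominated convergence.

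### B. Trapping

Write $\mathcal I=(m,\Pi,E,S)$.

**Corollary 2.** *Suppose that, for some $\delta>0$, the connected component $\mathcal C$ of $\{|\mathcal I-\mathcal I(z_0)|\le\delta\}$ containing $z_0$ is compact modulo translations. Then, for large $A$, every $N$ and small $\varepsilon$, the solutions in Theorem 1 have $T=\varepsilon^{-N}$, and $z(t)\in\mathcal C$ on $[0,T]$.*

*Proof.* Choose $A$ so that $\mathcal C$ is interior to $Z_A$ and all mutual distances on $\mathcal C$ are less than $A$. For small $\varepsilon$, part (b) gives $|\mathcal I(z(t))-\mathcal I(z_0)|<\delta$. By continuity, $z(t)$ cannot leave $\mathcal C$. ∎

### C. Bound clusters and planetary motion

Let $n\ge2$. For a group $B$ of solitons, let $e_B$ be the infimum of (6) for that group alone. Define the dissociation threshold $e_*=\min(e_B+e_{B^c})$, the minimum being over nonempty proper subsets. The internal energy is $E_{\rm int}=E-M|\Pi|^2/(2n)\ge U$.

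**Corollary 3.** *Corollary 2 applies whenever $E_{\rm int}(z_0)<e_*$. If all $m_j$ and all $\bar b_{jk}$, $j\neq k$, are positive, such states exist for every $n$, including states with $S\neq0$. For $n=2$ and $S\ne0$, the distance between the solitons stays between two positive constants, and they complete at least $c\,\varepsilon^{1-N}$ revolutions.*

*Proof.* Since $0<W\le C\max(\lambda_j,\lambda_k)^{-2}$, we have $U\ge\sum_j(2\kappa\lambda_j^{-6}-C\lambda_j^{-2})$. Thus $U$ is bounded below, and the widths are bounded away from zero on its sublevel sets.

Take a sequence in a sublevel set that has no convergent subsequence modulo translations. Along a subsequence, either some $\lambda_j\to\infty$, or the widths stay bounded and the centres split into two receding groups. In both cases the interaction between some $B$ and $B^c$ tends to zero, so $\liminf U\ge e_*$. Sublevel sets below $e_*$ are therefore compact modulo translations.

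The threshold $e_*$ is continuous in $m$, because each $e_B$ is finite and concave in $m$. The energy bounds the velocities. Hence $\mathcal C$ is compact modulo translations for small $\delta$.

With positive parameters, $e_B$ is attained for a single soliton. Suppose it is attained for all proper subsets. Placing minimizers for $B$ and $B^c$ at any finite distance gives $U<e_B+e_{B^c}$. So $\inf U<e_*$, the infimum is attained, and the induction continues. The condition $E_{\rm int}<e_*$ is open, so it allows $S\ne0$.

For $n=2$ we have $2S=(y_1-y_2)\wedge(\eta_1-\eta_2)$. The velocities are bounded, so $r=|y_1-y_2|$ is bounded below. By part (a), the angular velocity of $y_1-y_2$ is $\varepsilon(2S/r^2+O(\varepsilon))$. ∎

The modulation is essential here. For $\kappa=0$, the potential is homogeneous of degree $-2$ in $(\lambda,y)$. Then (3) gives $\big(\sum_j M|y_j-y_c|^2+I\lambda_j^2\big)''=4E_{\rm int}$, which excludes bound motion unless $E_{\rm int}=0$.

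### D. Circular orbits

Let $n=2$, $m_j>0$ and $\bar b=\bar b_{12}>0$. Then

$$
E_{\rm int}=\tfrac M4r'^2+\tfrac I2(\beta_1^2+\beta_2^2)+U+MS^2/r^2 .
$$

An isolated soliton has the nondegenerate equilibrium width $\hat\lambda_j=(3\kappa/m_j)^{1/4}$. Put $\hat W(r)=W(\hat\lambda_1,\hat\lambda_2,r)$, and choose $r_0$ with $\hat W'(r_0)<0$ and $(-r^3\hat W')'(r_0)>0$. Every small $r_0$ qualifies, since $2\hat W''(0)=-\int\nabla Q_1^2\cdot\nabla Q_2^2<0$ for concentric profiles.

Set $MS^2=-\bar b\,r_0^3\hat W'(r_0)$. The function $MS^2/r^2-2\bar b\hat W$ is critical at $r_0$, with second derivative $2\bar b\,r_0^{-3}(-r^3\hat W')'(r_0)>0$. Apply the implicit function theorem after dividing the $r$-equation by $\bar b$. For small $\bar b$, it shows that $U+MS^2/r^2$ has a nondegenerate local minimum near $(\hat\lambda_1,\hat\lambda_2,r_0)$.

This minimum is a circular orbit of (3). If $z_0$ is close to it and $\delta$ is small, then $\mathcal C$ lies in an arbitrarily small neighbourhood of the orbit, modulo translations. By Corollary 2, **these circular orbits persist in Eq. (1) up to time $\varepsilon^{-N}$, for every $N$.** They are the counterparts of the inner orbits predicted in [1].

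### E. Three interacting solitons

If $f_{jk}=f$ for all $j,k$, the first term of (2) is $2\overline{G^2}\int\varrho|\nabla\varrho|^2$ with $\varrho=\sum_j Q_j^2$. It contains

$$
4\overline{G^2}\int\big(Q_1^2\,\nabla Q_2^2\cdot\nabla Q_3^2+\text{cyclic terms}\big).
$$

This is positive when the three profiles coincide, and it vanishes when any one of them is removed to infinity. Thus modulated cross-interactions give a three-body force of the same order as the pair forces.

## V. Proof of Theorem 1

We first construct $V$ and identify its dynamics. We then control the remainder by an almost conserved quadratic form, which is positive only in a weak norm. A smoothing estimate recovers the missing derivatives.

All estimates are uniform in $\theta$ and $z\in Z_{2A}$. A *profile* is a function of $(\theta,z,x)$ whose $j$th component, with all its $(z,x)$-derivatives, is $O(\langle x-y_j\rangle^{-k})$ for every $k$. For profiles, $O(\varepsilon^k)$ refers to these seminorms. For functions of $z$ it includes all derivatives. We write $J$ for multiplication by $i$, regarded as a real operator, and $J_j$ for $J$ restricted to the $j$th component. The zero-mean primitive is denoted $\partial_\theta^{-1}$.

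### A. The linearized operator

On the $j$th component define

$$
\mathcal L_0w=L_+\operatorname{Re}w+iL_-\operatorname{Im}w,\qquad L_+=-\Delta+\lambda_j^{-2}-3Q_j^2,\quad L_-=-\Delta+\lambda_j^{-2}-Q_j^2 .
$$

We use the following classical facts [21], see also [16, Lemma 3.2]. There is a Schwartz function $\rho_j$, radial about $y_j$, with $L_+\rho_j=|x-y_j|^2Q_j$ and $\langle Q_j,\rho_j\rangle\ne0$. The functions

$$
e_{\gamma_j}=iQ_j,\quad e_{\lambda_j}=\partial_{\lambda_j}Q_j,\quad e_{y_j}=\nabla_{y_j}Q_j,\quad e_{\eta_j}=\tfrac i2(x-y_j)Q_j,\quad e_{\beta_j}=\frac{i|x-y_j|^2Q_j}{4\lambda_j},\quad e_{m_j}=\frac{\rho_j}{2\langle Q_j,\rho_j\rangle},
$$

placed in the $j$th component, span an invariant space $\mathcal Z$ on which $J\mathcal L_0$ is nilpotent. The matrix $\langle e_a,Je_b\rangle$ is invertible. On the invariant complement $\mathcal K=(J\mathcal Z)^\perp$,

$$
\langle\mathcal L_0w,w\rangle\ge c\|w\|_{H^1}^2 .\tag{7}
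$$

Given $\Gamma\in\mathcal K$, the Lax–Milgram lemma and (7) give $v\in\mathcal K$ with $J\mathcal L_0v-\Gamma\in\mathcal Z$. This difference also lies in $\mathcal K$, so it vanishes. By elliptic regularity, $J\mathcal L_0:\mathcal K\cap H^{s+2}\to\mathcal K\cap H^s$ is an isomorphism for $s\ge-1$, and its inverse preserves Schwartz functions. By translation and scaling in each component, the inverse preserves profiles.

### B. The ansatz

For given $V,F,\mu$, define

$$
\mathcal D=\varepsilon^{-1}\partial_\theta+\varepsilon F\cdot\partial_z,\qquad R=\mathcal DV+J\big(\nabla H(\theta,V)+\mu V\big),\qquad\mathcal L=\nabla^2H(\theta,V)+\mu ,
$$

where $(\mu V)_j=\mu_jV_j$. When $V_j=Q_j+O(\varepsilon)$ and $\mu_j=\lambda_j^{-2}+O(\varepsilon)$, we have $\mathcal L=\mathcal L_0+\mathcal L_1(\theta)+O(\varepsilon)$. Here $\mathcal L_1$ is a multiplication operator, linear in $f$, and so has zero mean.

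Let $T_a=\partial_aV$ for the coordinates of $z$, and $T_{\gamma_j}=J_jV$. Assign the weight $\nu_a=0$ to $\lambda,y,\gamma$, the weight $1$ to $\beta,\eta$, and the weight $2$ to $m$.

**Lemma 4.** *There are $V,F,\mu$, with $V$ and $\partial_\theta V$ profiles, such that $R=O(\varepsilon^k)$ for every $k$. The expansions of $V$, of its mass and of $\mu$ in (4) hold, and*

$$
\varepsilon^{-\nu_a}T_a=e_a+O(\varepsilon).\tag{8}
$$

*Proof.* We construct formal power series in $\varepsilon$, with coefficients $V^{(k)}$ and $R^{(k)}$. Start from $V_j=(1+i\varepsilon\psi_j)Q_j$, $\mu_j=\lambda_j^{-2}$, $F^\lambda=\beta$ and $F^y=\eta$, the other entries of $F$ being zero.

*Orders 0 and 1.* We have $R^{(0)}=0$, because $\partial_\theta\psi_j=\sum_kf_{jk}Q_k^2$. Next,

$$
R^{(1)}_j=(\beta_j\partial_{\lambda_j}+\eta_j\cdot\nabla_{y_j})Q_j-L_-(\psi_jQ_j)+\psi_j(\partial_\theta\psi_j)Q_j .
$$

Its mean vanishes, since $\bar\psi_j=\varphi_j$ and

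$$
L_-(\varphi_jQ_j)=-2\nabla\varphi_j\cdot\nabla Q_j-Q_j\Delta\varphi_j=(\beta_j\partial_{\lambda_j}+\eta_j\cdot\nabla_{y_j})Q_j .
$$

Adding $-\varepsilon^2\partial_\theta^{-1}R^{(1)}$ to $V$ removes this term. At this stage (8) holds except for $a=m_j$, and nothing depends on $m$.

*The general step.* Suppose $R=\varepsilon^kR^{(k)}+O(\varepsilon^{k+1})$ with $k\ge2$. Decompose $\overline{R^{(k)}}=\sum_ac^ae_a+J\mathcal L_0v$, with $v\in\mathcal K$. Make the replacements

$$
V\to V-\varepsilon^kv,\qquad F^a\to F^a-\varepsilon^{k-1-\nu_a}c^a,\qquad\mu_j\to\mu_j-\varepsilon^kc^{\gamma_j}.
$$

By (8), they change $R^{(k)}$ by $-\overline{R^{(k)}}-J\mathcal L_1v$, so the new $R^{(k)}$ has zero mean. We remove it by adding $-\varepsilon^{k+1}\partial_\theta^{-1}R^{(k)}$ to $V$.

*Order 2.* Here the step requires $c^{m_j}=0$. Put $M_j=\overline{\|V_j\|_2^2}$. Phase invariance of $H$ gives

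$$
2\,\overline{\langle R_j,V_j\rangle}=\varepsilon F\cdot\partial_zM_j .\tag{9}
$$

Since $M_j=M+O(\varepsilon^2)$, it follows that $\langle\overline{R^{(2)}_j},Q_j\rangle=0$. The $j$th-component vector $Q_j$ is orthogonal to $\mathcal K$ and to every $e_a$ except $e_{m_j}$. Hence $c^{m_j}=0$.

Before removing the oscillating part at this order, we also add $\varepsilon^2(m_j+k_j)e_{m_j}$ to $V$. We choose $k_j(z)$, independent of $m$, so that $M_j=M+\varepsilon^2m_j+O(\varepsilon^3)$. This changes $\overline{R^{(2)}}$ by a multiple of $e_{\beta_j}$, which we cancel by adjusting $F^{\beta_j}$. Now (8) holds for all $a$. Later steps change $V$ only by $O(\varepsilon^3)$ and preserve it.

Each coefficient is modified finitely many times, so we obtain formal series with $R=0$. Finally we sum them as in Borel's lemma, keeping the $k$th terms only for $\varepsilon\le\varepsilon_k$, where $\varepsilon_k\to0$ sufficiently fast. ∎

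### C. Model equations

Define the averaged Hamiltonian and symplectic form by

$$
h(z)=\overline{H(\theta,V)-\tfrac1{2\varepsilon}\langle J\partial_\theta V,V\rangle},\qquad\sigma_{ab}=\overline{\langle J\partial_aV,\partial_bV\rangle}.
$$

We claim that

$$
h=\tfrac{\varepsilon^2}4E+O(\varepsilon^3).\tag{10}
$$

The profile $Q_j$ has zero unmodulated energy and is a critical point of the corresponding action. Therefore

$$
\tfrac12\|\nabla V_j\|_2^2-\tfrac14\|V_j\|_4^4+\frac{\|V_j\|_2^2-M}{2\lambda_j^2}=\frac{\varepsilon^2}2\langle L_-(\psi_jQ_j),\psi_jQ_j\rangle+O(\varepsilon^3)=\frac{\varepsilon^2}2\int Q_j^2|\nabla\psi_j|^2+O(\varepsilon^3).
$$

Also $\int Q_j^2|\nabla\varphi_j|^2=(M|\eta_j|^2+I\beta_j^2)/4$. After averaging, these formulas and the $b_{jk}$ term of $H$ give $\varepsilon^2E/4$.

Two contributions remain. Up to $O(\varepsilon^3)$, the $f_{jk}$ term of $H$ has mean

$$
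-\varepsilon^2\sum_j\overline{\int\partial_\theta\psi_j\big(\tfrac12\psi_j^2Q_j^2+Q_j\operatorname{Re}V_j^{(2)}\big)},
$$

and its first part is the mean of a $\theta$-derivative. The last term of $h$ equals $\varepsilon^2\sum_j\overline{\int\partial_\theta\psi_j\,Q_j\operatorname{Re}V^{(2)}_j}+O(\varepsilon^3)$. The two contributions cancel, which proves (10).

Similarly, with $d$ the differential in $z$, we have $\sigma=\frac\varepsilon2\sum_jd\int Q_j^2\,d\varphi_j+O(\varepsilon^2)$. Since $\int Q_j^2\,d\varphi_j=-\frac M2\eta_j\cdot dy_j+\frac I4(\lambda_jd\beta_j-\beta_jd\lambda_j)$, this gives

$$
\sigma=\frac\varepsilon4\sum_j\big(M\,dy_j\wedge d\eta_j+I\,d\lambda_j\wedge d\beta_j\big)+O(\varepsilon^2).\tag{11}
$$

Pairing $-JR$ with $\partial_aV$ and averaging yields

$$
\partial_ah+\frac12\sum_j\mu_j\partial_aM_j=\varepsilon\sum_bF^b\sigma_{ba}+O(\varepsilon^\infty).\tag{12}
$$

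These are the equations of the effective Lagrangian method for the trial function $V$.

By (9), $F\cdot\partial_zM_j=O(\varepsilon^\infty)$, so $F^m=O(\varepsilon)$. For $a\ne m_j$, the order $\varepsilon^2$ of (12), with (10) and (11), is exactly (3). Hence $F=F_0+O(\varepsilon)$. Contracting (12) with $F$ gives $F\cdot\partial_zh=O(\varepsilon^\infty)$.

Now let $\Phi(v)$ be either the total momentum $\operatorname{Im}\int v^*\cdot\nabla v$ or the angular momentum of $v$ about its centre of mass. Both are conserved by (1) and invariant under the phases. Therefore $\mathcal D\Phi(V)=d\Phi(V)[R]$, and so $F\cdot\partial_z\overline{\Phi(V)}=O(\varepsilon^\infty)$. Moreover, $\overline{\Phi(V)}$ equals $\frac{\varepsilon M}2\Pi+O(\varepsilon^2)$ or $\frac{\varepsilon M}2S+O(\varepsilon^2)$, respectively. In the second case the estimates are uniform when the mutual distances are bounded.

We have thus found, for each of $m_j,\Pi,E,S$, an $O(\varepsilon)$ correction with bounded gradient whose derivative along $F$ is $O(\varepsilon^\infty)$. By part (a), each corrected quantity changes by at most $C\varepsilon^{2N}T\le C\varepsilon$. So (a) implies (b), and it remains to prove (a).

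### D. An invariant for the remainder

Complexify the real space of perturbations, and call the new imaginary unit $\iota$. Let $(\cdot,\cdot)$ be the Hermitian $L^2$ product, and put

$$
\mathcal A=\iota J\mathcal L_0,\qquad q(v)=(\iota Jv,v).
$$

Give $\mathcal K\cap H^1$ the product $(\mathcal L_0\cdot,\cdot)$. There $\mathcal A$, with domain $\mathcal K\cap H^3$, is symmetric and bijective. Hence it is self-adjoint, and its spectrum avoids an interval $(-2c_1,2c_1)$ that is independent of $z$.

Let $P_+$ be its positive spectral projection, extended by zero on $\mathcal Z$. For $v=P_+v$, put $v'=\mathcal A^{-1}v$. Then

$$
q(v)=(\mathcal L_0v',\mathcal Av')\ge2c_1(\mathcal L_0v',v')\ge c\|v\|_{H^{-1}}^2 .
$$

Conjugation reverses the sign of $\mathcal A$, so the $\mathcal K$-part of a real $w$ is $P_+w$ plus its conjugate. Consequently

$$
\|w\|_{H^{-1}}^2\le Cq(P_+w)+C\sum_a|\langle w,Je_a\rangle|^2 .\tag{13}
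$$

On $\mathcal K$, the norms $\|\mathcal A^kv\|_{H^1}$ and $\|v\|_{H^{2k+1}}$ are equivalent. So for odd $s\ge1$ and $\operatorname{Re}\zeta=c_1$, the resolvent $\mathcal G(\zeta)=(\zeta-\mathcal A)^{-1}$ is $O(\langle\zeta\rangle^{-1})$ on $H^s$. The $z$-derivatives of $\mathcal A$ are bounded on $H^s$, so those of $\mathcal G$ are $O(\langle\zeta\rangle^{-2})$. Integrating upwards along this line, the spectral theorem gives the strong limit

$$
\frac1{2\pi\iota}\,\mathrm{p.v.}\!\int\mathcal G\,d\zeta=\tfrac12-P_+ .\tag{14}
$$

In particular, $P_+$ is smooth in $z$.

Say that an operator family has *finite order* if each of its $z$-derivatives maps $H^{s+\ell}$ boundedly into $H^s$, for some even $\ell$ and all odd $s\ge1$. Call $B$ *off-diagonal* if $P_+BP_+=(1-P_+)B(1-P_+)=0$. This is equivalent to $[[B,P_+],P_+]=B$. For such $B$ of finite order, set

$$
\Xi=\frac1{2\pi\iota}\int\mathcal G\,[B,P_+]\,\mathcal G\,d\zeta .\tag{15}
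$$

The integral converges absolutely, and $\Xi$ is off-diagonal and of finite order. From $\mathcal A\mathcal G=\zeta\mathcal G-1$ and (14) we get $[\mathcal A,\Xi]=B$.

**Lemma 5.** *For every $K$ there are an odd integer $s_0$ and an operator $P(\theta,z)$, Lipschitz in $\theta$, such that, as maps from $H^{s_0}$ to $H^1$,*

$$
P=P_++O(\varepsilon),\qquad\partial_zP=O(1),\qquad\mathcal R(P):=\mathcal DP+[J\mathcal L,P]=O(\varepsilon^K).
$$

*Moreover, $PT_a=O(\varepsilon^K)$ in $H^1$ for every $a$.*

*Proof.* We construct a formal series with coefficients of finite order such that $P^2=P$ and $\mathcal R(P)=0$. Start from $P=P_+$, and suppose $\mathcal R(P)=\varepsilon^kB+O(\varepsilon^{k+1})$. Since $\mathcal R$ is a derivation and $P^2=P$, the coefficient $B$ is off-diagonal.

For $k=0$ we have $B=[J\mathcal L_1,P_+]$, which has zero mean. For $k\ge1$, use (15) to solve $[J\mathcal L_0,\Xi]=-\bar B$, and conjugate $P$ by $\exp(\varepsilon^k[\Xi,P_+])$. This changes $P$ by $\varepsilon^k\Xi+O(\varepsilon^{k+1})$. It changes $B$ by $-\bar B$, by $[J\mathcal L_1,\Xi]$ and by a $\theta$-derivative. The new $B$ therefore has zero mean, and it is again off-diagonal.

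Now conjugate by $\exp(-\varepsilon^{k+1}[\partial_\theta^{-1}B,P_+])$. This changes $P$ by $-\varepsilon^{k+1}\partial_\theta^{-1}B+O(\varepsilon^{k+2})$ and removes $B$. The induction continues.

Next we show that $\Upsilon_a=PT_a$ vanishes as a formal series. Differentiating $R=0$ in the phases and in $z$ gives

$$
(\mathcal D+J\mathcal L)T_{\gamma_j}=0,\qquad(\mathcal D+J\mathcal L)\partial_aV=-\varepsilon\sum_b(\partial_aF^b)\,\partial_bV-\sum_j(\partial_a\mu_j)T_{\gamma_j}.
$$

Since $P$ commutes with $\mathcal D+J\mathcal L$, the $\Upsilon_a$ satisfy the same equations.

Suppose $\varepsilon^kv$ is the first nonzero term of $\Upsilon_{\gamma_j}$. Order $k-1$ gives $\partial_\theta v=0$, and the mean at order $k$ gives $\mathcal Av=0$. But $P\Upsilon_a=\Upsilon_a$ implies $P_+v=v$, so $v=0$, a contradiction. Thus all $\Upsilon_{\gamma_j}$ vanish. The same argument applies to the lowest order occurring among the remaining $\Upsilon_a$, because their coupling carries a factor $\varepsilon$.

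Truncating $P$ at order $K$ proves the lemma. ∎

### E. High frequencies

The modulation resonates with radiation of wavenumber about $\varepsilon^{-1/2}$, and this appears in Lemma 5 as a loss of derivatives. The next estimate uses the fact that such radiation leaves the solitons quickly. The power of $T$ in it is independent of $s$.

**Lemma 6.** *Let $s\ge1$ and $|\dot y_l(t)|\le1$. Let $B_l(t,x)$ be real-linear matrix multipliers whose $x$-derivatives of all orders are $O(\langle x-y_l(t)\rangle^{-k})$ for every $k$. If $w\in C([0,T];H^s)$ solves $i\partial_tw+\Delta w=\sum_lB_lw+\Gamma$, then*

$$
\|w\|_{L^\infty H^s}\le C\big(\|w(0)\|_{H^s}+T^{1/2}\|w\|_{L^\infty H^{-1}}+\|\Gamma\|_{L^1H^s}\big),
$$

*with $C$ independent of $T$.*

*Proof.* By approximation we may assume that $w$ is smooth in $x$. Put $\omega_l=\langle x-y_l\rangle^{-1}$ and $[w]_r^2=\sum_l\|\omega_lw\|_{H^r}^2$. We use the standard fact that a Fourier multiplier of order $k$ lowers by $k$ the index of Sobolev spaces weighted by a power of $\omega_l$, uniformly in $y_l$. Set

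$$
X=\|w\|_{L^\infty H^{-1}},\quad Y=\|w\|_{L^\infty H^s},\quad Z^2=\int_0^T[w]_{s+1/2}^2\,dt,\quad\Lambda=\int_0^T[w]_{s-1/2}[w]_{s+1/2}\,dt+Y\|\Gamma\|_{L^1H^s}.
$$

Since $\|\omega_l^{-1}B_lw\|_{H^{s-1/2}}\lesssim[w]_{s-1/2}$, the energy estimate gives $Y^2\lesssim\|w(0)\|_{H^s}^2+\Lambda$.

For $\alpha=1,2$, choose symbols $\chi_\alpha$ of order zero, supported in $\{|\xi|\ge k_0,\ |\xi_\alpha|\ge|\xi|/2\}$, with $\chi_1+\chi_2=1$ for $|\xi|\ge2k_0$. Let

$$
p=\langle D\rangle^{s-1/2}\chi_\alpha(D)w,\qquad\tilde\Gamma=(i\partial_t+\Delta)p,\qquad a=\arctan(x_\alpha-y_{l,\alpha}(t)).
$$

Integration by parts gives

$$
\frac d{dt}\operatorname{Im}\!\int a\,p^*\!\cdot\partial_\alpha p=2\!\int a'|\partial_\alpha p|^2-\frac12\!\int a'''|p|^2-\dot y_{l,\alpha}\operatorname{Im}\!\int a'p^*\!\cdot\partial_\alpha p+\operatorname{Re}\!\int\tilde\Gamma^*\!\cdot(2a\,\partial_\alpha p+a'p).
$$

Because of its Fourier support, $p$ is the convolution of $\partial_\alpha p$ with a kernel $\mathsf k$ satisfying $\int\langle x\rangle|\mathsf k|\lesssim k_0^{-1}$. Hence $\int a'|p|^2\lesssim k_0^{-2}\int a'|\partial_\alpha p|^2$. As $|a'''|\lesssim a'$, the first term on the right absorbs the next two once $k_0$ is fixed large enough.

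The functional on the left is $O(Y^2)$, and the time integral of the last term is $O(\Lambda)$. Also $a'\ge\omega_l^2$, and $\chi_\alpha(D)w$ is obtained from $\partial_\alpha p$ by a multiplier of order $-s-\frac12$. Summing over $l$ and $\alpha$, and adding the low frequencies, gives $Z^2\lesssim Y^2+\Lambda+TX^2$.

Finally, interpolation gives $[w]_{s-1/2}\le\delta[w]_{s+1/2}+C_\delta\|w\|_{H^{-1}}$. Thus

$$
\Lambda\le\delta(Y^2+Z^2)+C_\delta\big(TX^2+\|\Gamma\|_{L^1H^s}^2\big)
$$

for any $\delta>0$. Taking $\delta$ small completes the proof. ∎

### F. Validation

Put $K=4N+8$, and take $P$ and $s_0\ge3$ from Lemma 5. Choose $s$ with $s+1\ge4(N+2)(s_0+1)$. Equation (1) is locally well posed in $H^s$, and the solution continues as long as this norm stays bounded.

*Modulation.* Write $u_j=e^{i\gamma_j}(V_j(t/\varepsilon,z)+w_j)$, with $z(0)=z_0$ and $\gamma(0)=0$. Put $d=(\dot z-\varepsilon F,\dot\gamma-\mu)$. Then

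$$
\partial_tw+J\mathcal Lw=-R-\sum_ad^aT_a-\sum_jd^{\gamma_j}J_jw-J\mathcal N(w),\tag{16}
$$

where $\mathcal N$ collects the quadratic and cubic terms.

We determine $d$ by requiring each $\langle w,Je_b\rangle$ to be constant in time. By (5), these constants are $O(\varepsilon^K)$. We work on an interval $[0,t_1]$, with $t_1\le\varepsilon^{-N}$, on which $z\in Z_A$ and

$$
\|w\|_{H^s}\le\varepsilon^{K/2+1}.\tag{17}
$$

The requirement is a linear system for the $\varepsilon^{\nu_a}d^a$. By (8), (16) and (17), its matrix is $\langle e_a,Je_b\rangle+O(\varepsilon)$. It therefore defines a differential equation for $(z,\gamma)$, measurable in $t$ and smooth in the unknowns, which can be solved as long as these bounds hold.

The $e_b$ are Schwartz functions, and $\|\mathcal N(w)\|_{H^s}\lesssim\varepsilon^K$. Hence

$$
|d|\lesssim\varepsilon^{-2}X,\qquad\text{where}\quad X=\varepsilon^K+\sup_{[0,t_1]}\|w\|_{H^{-1}}.\tag{18}
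$$

In particular, $|d|\lesssim\varepsilon^{K/2-1}$ and $|\dot y_l|\le1$.

*Strong norms.* The function $(e^{i\gamma_j}w_j)_j$ satisfies an equation of the form in Lemma 6, with $\|\Gamma\|_{H^s}\lesssim|d|+\varepsilon^K$. That lemma, followed by interpolation between $H^{-1}$ and $H^s$, gives

$$
\sup\|w\|_{H^s}\lesssim\varepsilon^{-N-2}X,\qquad\sup\|w\|_{H^{s_0}}\lesssim\varepsilon^{-1/4}X .\tag{19}
$$

*The weak norm.* Let $v=Pw$. By (16),

$$
\partial_tv+J\mathcal Lv=\mathcal R(P)w+\big((\dot z-\varepsilon F)\cdot\partial_zP\big)w-\sum_ad^aPT_a-P\Big(R+\sum_jd^{\gamma_j}J_jw+J\mathcal N(w)\Big).
$$

By Lemma 5, (17) and (18), the right side is $O(\varepsilon^K)$ in $L^2$. Since $\mathcal L$ is symmetric, the term $J\mathcal Lv$ contributes nothing to $dq(v)/dt$. Therefore

$$
|q(v(t))|\lesssim\varepsilon^{2K}+t_1\varepsilon^K\sup\|v\|_2\lesssim\varepsilon^{2K}+\varepsilon^{K-N-1/4}X .
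$$

Also $|q(v)-q(P_+w)|\lesssim\varepsilon\|w\|_{H^{s_0}}^2\lesssim\varepsilon^{1/2}X^2$. Inserting these bounds in (13) gives

$$
X^2\lesssim\varepsilon^{2K}+\varepsilon^{K-N-1/4}X+\varepsilon^{1/2}X^2 .
$$

So $X\lesssim\varepsilon^{K-N-1/4}$, and (19) yields $\|w\|_{H^s}\lesssim\varepsilon^{2N+23/4}$.

For small $\varepsilon$ this strictly improves (17), whose exponent is $2N+5$. By continuity, the solution and the estimates extend to $[0,T]$. Together with (18), this proves (a).

*Vector-valued bodies.* Split $u_j$ into its parts parallel and orthogonal to $p_j$. The $L^2$ norm of the orthogonal part is conserved, so it remains at most $\varepsilon^K$. This part enters the equation for the parallel part only through $\mathcal N$. Its own equation has the form in Lemma 6, up to quadratic and cubic terms. We include it in (17)–(19) and apply $P$ and (13) to the parallel part only. The rest of the argument is unchanged. ∎

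## VI. Conclusions

When the mean couplings between solitons are comparable to the stabilizing well, the effective-particle method is accurate to all orders for all polynomial times. Its leading term is the $n$-body system (3), with the potential (2). This establishes the central-force picture of [1] in that regime, corrects the force law, and proves the existence of long-lived orbits and clusters. It also shows that strongly modulated cross-interactions can add three-body forces.

The result has limits. It does not cover order-one mean coupling between different bodies, which is where the splitting in [1] was observed. The admissible data form an open set whose size shrinks with $N$. Finally, it makes no claim for infinite time, where radiation losses [7] are expected to matter.
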